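\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title[Injectivity of pseudomeromorphic currents]{A short proof of the stalkwise injectivity of pseudomeromorphic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A27, 32C30, 13C11}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\ff}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
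\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\wedge}
\newcommand{\Homs}{\mathcal{H}om}
\newcommand{\pv}[1]{\Big[\frac{1}{#1}\Big]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a complex manifold. We give a short proof of the theorem of Andersson and Wulcan that the stalks of the sheaf of pseudomeromorphic currents on $X$ are injective modules over the local rings of $X$. The proof combines Leibniz' rule with Baer's criterion. It needs neither integral formulas nor any information about singular supports.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. By a theorem of Herrera and Lieberman, \cite{HL}, the reciprocal of a generically nonzero holomorphic function $f$ on $X$ has a canonical extension across the zero set, the principal value current $[1/f]$. Products of such currents and of their residues $\dbar[1/f]$ go back to Coleff and Herrera, \cite{CH}. All these currents are sections of the sheaf $\PM_X$ of \emph{pseudomeromorphic currents}, which was defined by Andersson and Wulcan, \cite{AWdec}, and enlarged by Andersson and Samuelsson, \cite{AS}.

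\smallskip
Malgrange showed that the sheaf of all currents on $X$ is stalkwise injective over $\Ok_X$, see \cite{Ma}. In \cite[Theorem~5.1]{AWreg} Andersson and Wulcan proved the same for the much smaller sheaf $\PM_X$, and used this to generalize the Dickenstein--Sessa decomposition, \cite{DS}. Theirs is the only proof that we know of. It uses a weighted Koppelman formula, built from Hefer forms and the residue currents of a free resolution, together with the calculus of almost semi-meromorphic currents from \cite{AWdir}. The formula solves the division problem only up to an error term, which is removed by iteration. To see that the iteration stops one needs a regularity theorem for $\PM_X$, a structure theorem for currents with support on a submanifold, and a dimension theory for non-proper images of analytic sets.

\smallskip
The purpose of this note is to prove the injectivity, Theorem~\ref{main} below, without any of these tools. We use just two properties of a pseudomeromorphic current $\mu$: its derivatives $\partial\mu/\partial z_j$ are pseudomeromorphic, and there is a pseudomeromorphic product $[1/f]\mu$. Both are known, but we include proofs starting from the definition; the only deep ingredient is Hironaka's theorem. The current $[1/f]\mu$ solves $f\nu=\mu$ up to an error $\gamma$ with $f^k\gamma=0$. By differentiating this relation one can divide $\gamma$ by $f$ as well, at the price of a power of $\partial f/\partial z_j$. When Baer's criterion is tested at a prime ideal $\p$, factors outside $\p$ do no harm, and the Weierstrass theorems provide enough $f\in\p$ with $\partial f/\partial z_j\notin\p$.

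\smallskip
The algebra has its origin in the theory of $\D$-modules. The differentiation just described is the computation behind Kashiwara's equivalence, see \cite[Section~1.6]{HTT}. The idea that a $\D$-module structure controls injectivity over the ring of functions, one prime at a time, is due to Lyubeznik, \cite[Theorem~2.4]{Ly}, who bounded the injective dimension of a $\D$-module over a formal power series ring by the dimension of its support. A related injectivity criterion is found in \cite[Lemma~2]{Pu}. We do not assume any of these results.

\smallskip
Section~\ref{pmsec} contains the two properties of $\PM_X$. In Section~\ref{injsec} we state Theorem~\ref{main} and prove two lemmas, and the proof is completed in Section~\ref{proofsec}. The regularity theorem of \cite{AWreg} plays no role in this; for completeness we give a brief separate proof of it in Section~\ref{regsec}.

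\section{Pseudomeromorphic currents}\label{pmsec}

We begin in one variable $s$. If $m\ge0$, $\xi$ is a test function, and $\re\lambda\gg0$, then the area integral of $|s|^{2\lambda}\xi/s^m$ equals
$$
\int_0^\infty r^{2\lambda+1}\Big(r^{-m}\int_0^{2\pi}e^{-im\theta}\xi(re^{i\theta})\,d\theta\Big)dr.
$$
The expression in parentheses is bounded by Taylor's formula. Hence $\lambda\mapsto|s|^{2\lambda}/s^m$ extends to a current-valued holomorphic function in $\re\lambda>-1$. Its value at $\lambda=0$ is the principal value $[1/s^m]$. The residue $\dbar[1/s^m]$ is supported at the origin, and Cauchy's formula gives
\begin{equation}\label{cauchy}
\dbar\pv{s^2}\w ds\,.\,\xi=2\pi i\,\frac{\partial\xi}{\partial s}(0).
\end{equation}

A current in an open set $\U'\subset\C^N_t$ is called \emph{elementary} if, up to the numbering of the coordinates, it has the form
\begin{equation}\label{elem}
\tau=\alpha\w\pv{t_1^{m_1}}\cdots\pv{t_q^{m_q}}\,
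\dbar\pv{t_{q+1}^{m_{q+1}}}\w\cdots\w\dbar\pv{t_r^{m_r}},
\end{equation}
where $\alpha$ is a test form in $\U'$ and the remaining product is a tensor product.

\subsection{Definition and basic properties}

We use the definition in \cite[Section~2.1]{AWreg}. The stalk $\PM_x$ of $\PM_X$ at $x\in X$ consists of the germs of finite sums of currents $\ff_*\tau$, where $\tau$ is elementary in some $\U'$ and $\ff\colon\U'\to\U$ is a holomorphic mapping into a neighborhood $\U$ of $x$. For smooth forms $\beta$ we have
\begin{equation}\label{proj}
\beta\w\ff_*\tau=\ff_*(\ff^*\beta\w\tau).
\end{equation}
Taking $\beta$ to be a cutoff function, we see that $\U$ can be chosen as small as we like. It also follows that $\PM_x$ is a module over $\Ok_x$. By splitting $\alpha$ according to bidegree we see that $\PM_x$ is the direct sum of its submodules $\PM_x^{\ell,k}$ of currents of bidegree $(\ell,k)$.

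We will use the standard fact, \cite[Theorem~2.3.3]{Ho}, that a current of order at most $k$ is annihilated by each $C^k$-function whose derivatives of order at most $k$ vanish on the support of the current.

\subsection{Holomorphic derivatives}

Let $z_1,\ldots,z_n$ be coordinates at $x$, and let $\partial_j=\partial/\partial z_j$ act on the coefficients of forms and currents. The following statement is contained in \cite[Theorem~3.5]{AWdir}. It has a quick direct proof by means of one extra variable.

\begin{prop}\label{deriv}
If $\mu\in\PM_x$, then $\partial_j\mu\in\PM_x$.
\end{prop}

\begin{proof}
We may assume that $\mu=\ff_*\tau$, where $\ff\colon\U'\to\U\subset\C^n$. Let $e_j$ be the $j$th unit vector in $\C^n$, and put
$$
\Phi(t,s)=\ff(t)+se_j,\qquad \tau'=\tau\w\dbar\pv{s^2}\w ds.
$$
Since $\tau'$ is unchanged by a cutoff function in $s$ with arbitrarily small support, it is elementary in $\Phi^{-1}\U\subset\U'\times\C$. Let $\xi$ be a test form in $\U$. The terms in $\Phi^*\xi$ that contain $ds$ or $d\bar s$ are killed by $\tau'$ for degree reasons, so \eqref{cauchy} gives
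$$
\frac{1}{2\pi i}\,\Phi_*\tau'.\xi
=\frac{\partial}{\partial s}\Big|_{s=0}\tau.\Phi(\cdot,s)^*\xi
=\tau.\ff^*(\partial_j\xi)=-\partial_j\mu.\xi.
$$
Thus $\partial_j\mu=-\Phi_*\tau'/2\pi i$.
\end{proof}

\subsection{Multiplication by principal values}

The next result is essentially \cite[Proposition~2.1]{AWdec}. Our argument follows the one given there and the proof of \cite[Proposition~3.1]{AWdir}.

\begin{prop}\label{mult}
For each $f\in\Ok_x$ and $\mu\in\PM_x$ there is a $\nu\in\PM_x$ such that

\smallskip
\noindent (i) $h\nu=0$ for all $h\in\Ok_x$ with $h\mu=0$,

\smallskip
\noindent (ii) $f^k(\mu-f\nu)=0$ for some $k\ge0$.
\end{prop}

\begin{proof}
Let $T$ be a current with compact support on a complex manifold, and let $g$ be a holomorphic function there. Set $|g|^{2\lambda}/g=0$ where $g=0$. Since $T$ has finite order, $(|g|^{2\lambda}/g)T$ is defined and holomorphic in $\lambda$ for $\re\lambda\gg0$. If it extends holomorphically to a half-plane $\re\lambda>-\epsilon$, $\epsilon>0$, we denote its value at $\lambda=0$ by $[1/g]T$. By the uniqueness of analytic continuation this operation is additive and local, and
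\begin{equation}\label{push}
\pv{g}\pi_*T=\pi_*\Big(\pv{\pi^*g}T\Big)
\end{equation}
for holomorphic mappings $\pi$, as soon as the right hand side exists.

\smallskip
First let $T$ be elementary, and let $g$ be a monomial times a nonvanishing function $v$. The factor $|v|^{2\lambda}/v$ is smooth and depends holomorphically on $\lambda\in\C$. In each variable $s$ that occurs in the monomial, say with exponent $a\ge1$, we have
$$
\frac{|s^a|^{2\lambda}}{s^a}\pv{s^m}=\frac{|s|^{2a\lambda}}{s^{a+m}},\qquad
\frac{|s^a|^{2\lambda}}{s^a}\,\dbar\pv{s^m}=0,\qquad m\ge0,\quad \re\lambda\gg0.
$$
Therefore $[1/g]T$ exists and is elementary in the same coordinates.

\smallskip
Next we claim that $[1/f]\ff_*\tau$ exists and is pseudomeromorphic if $\tau$ is given by \eqref{elem}, $\ff\colon\U'\to\U$, and $f$ is holomorphic in $\U$. By a partition of unity we may take $\U'$ to be a small ball. Let $g=\ff^*f$. If $g\equiv0$, then $[1/f]\ff_*\tau=0$. Otherwise Hironaka's theorem, \cite{Hi}, gives a proper modification $\pi\colon Y\to\U'$, where $Y$ is a manifold covered by coordinate polydiscs in which $\pi^*g,\pi^*t_1,\ldots,\pi^*t_N$ are monomials times nonvanishing functions.

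Let $\A$ be the space of finite sums of currents, each of which is elementary in one of these polydiscs. It contains all test forms on $Y$. It is preserved by $\dbar$, by multiplication by smooth forms, and, in view of the monomial case, by $[1/\pi^*g]$ and $[1/\pi^*t_j^m]$. By \eqref{proj} and \eqref{push}, $\pi_*\A$ is then preserved by $\dbar$, smooth forms, $[1/g]$, and $[1/t_j^m]$. It also contains each test function $\chi=\pi_*\pi^*\chi$. Choose $\chi$ equal to $1$ near $\supp\alpha$. If we read \eqref{elem} from right to left as a composition of the operators $[1/t_j^{m_j}]$, $\dbar$, and $\alpha\w$, and apply it to $\chi$, then we get $\tau$, because tensor products of residues are $\dbar$-closed. Hence $\tau\in\pi_*\A$, and so $[1/g]\tau\in\pi_*\A$. Now $[1/f]\ff_*\tau\in(\ff\circ\pi)_*\A$ by \eqref{push}, which proves the claim.

\smallskip
Finally, represent $\mu$ by a finite sum of currents $\ff_*\tau$ and let $\nu=[1/f]\mu$. If $h\mu=0$ in a neighborhood of $x$, then $h(|f|^{2\lambda}/f)\mu=0$ there, and (i) follows by analytic continuation. The current $\mu-f\nu$ has finite order and vanishes where $f\neq0$, and this gives (ii).
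\end{proof}

\section{Stalkwise injectivity of $\PM_X$}\label{injsec}

\begin{thm}[Andersson--Wulcan]\label{main}
Let $X$ be a complex manifold and let $x\in X$. Then $\PM_x$ is an injective $\Ok_x$-module, and so is $\PM_x^{\ell,k}$ for each bidegree $(\ell,k)$.
\end{thm}

If $\F$ is a coherent sheaf, then the stalk of $\Homs_\Ok(\F,\PM_X)$ at $x$ is $\Hom_{\Ok_x}(\F_x,\PM_x)$. In terms of sheaves the theorem therefore says that $\Homs_\Ok(\,\cdot\,,\PM_X)$ takes exact sequences of coherent sheaves, for instance locally free resolutions, to exact sequences.

\begin{ex}
Let $f_1,\ldots,f_m\in\Ok_x$ and $\mu_1,\ldots,\mu_m\in\PM_x$. By Theorem~\ref{main} the system $f_i\nu=\mu_i$ has a solution $\nu\in\PM_x$ if and only if $\sum h_i\mu_i=0$ for each holomorphic relation $\sum h_if_i=0$.
\end{ex}

The proof is given in Section~\ref{proofsec}, after two lemmas. Until the end of that section we use coordinates centered at $x$ and write $\Ok=\Ok_x=\C\{z_1,\ldots,z_n\}$.

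\subsection{Division by a single function}

The following lemma is the key step, and it is all that we shall need from Section~\ref{pmsec}.

\begin{lma}\label{key}
Let $f\in\Ok$, let $u=\partial_jf$, and let $S\subset\Ok$ be a set of germs that do not depend on $z_j$. If $\mu\in\PM_x$ and $S\mu=0$, then there are $k\ge0$ and $\nu\in\PM_x$ such that
$$
f\nu=u^k\mu,\qquad S\nu=0.
$$
\end{lma}

\begin{proof}
Let $M\subset\PM_x$ be the submodule of germs annihilated by $S$. We must show that $u^k\mu\in fM$ for some $k$. By Proposition~\ref{mult} we may assume, after subtracting an element of $fM$ from $\mu$, that $\mu$ is annihilated by a power of $f$. It is thus enough to prove that
\begin{equation}\label{ind}
\mu\in M,\quad f^k\mu=0\qquad\Longrightarrow\qquad u^k\mu\in fM.
\end{equation}
This is clear for $k=0$. For $k\ge1$ we apply $\partial_j$ to $f^k\mu=0$ and get
$$
f^{k-1}(ku\mu+f\partial_j\mu)=0.
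$$
Here $\partial_j\mu\in M$, by Proposition~\ref{deriv} and since $\partial_j$ commutes with the elements of $S$. By induction, $u^{k-1}(ku\mu+f\partial_j\mu)\in fM$. Hence $ku^k\mu\in fM$, and \eqref{ind} follows.
\end{proof}

\subsection{Equations for a prime ideal}

We will apply Lemma~\ref{key} to the functions in the next lemma, which is a weak form of the classical local parametrization theorem.

\begin{lma}\label{param}
Let $\p\subset\Ok$ be a prime ideal. After a linear change of coordinates there are $0\le d\le n$ and $f_{d+1},\ldots,f_n\in\p$ such that

\smallskip
\noindent (i) $f_j$ depends only on $z_1,\ldots,z_j$, and $\partial_jf_j\notin\p$,

\smallskip
\noindent (ii) $b\,\p\subset(f_{d+1},\ldots,f_n)$ for some $b\in\Ok\setminus\p$.
\end{lma}

\begin{proof}
We use induction on $n$. If $\p=0$, in particular if $n=0$, we take $d=n$. Otherwise, by the Weierstrass preparation theorem, we may assume that $\p$ contains a Weierstrass polynomial in $z_n$. Let $\Ok'=\C\{z_1,\ldots,z_{n-1}\}$, $\p'=\p\cap\Ok'$, and $\q=\p\cap\Ok'[z_n]$. By the Weierstrass division theorem, $\q$ generates $\p$.

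Among the polynomials in $\q$ whose leading coefficient is not in $\p'$, choose $f_n=az_n^e+\cdots$ of least degree; clearly $e\ge1$. An element of $\q$ of degree less than $e$ has all its coefficients in $\p'$, since otherwise deleting the terms with coefficients in $\p'$ would contradict the choice of $e$. In particular, $\partial_nf_n=eaz_n^{e-1}+\cdots$ is not in $\p$. Moreover, if $h\in\q$ and $k$ is large, then we can divide $a^kh$ by $f_n$ in $\Ok'[z_n]$, and the remainder is an element of $\q$ of degree less than $e$. As $\p$ is finitely generated, it follows that
$$
a^k\p\subset f_n\Ok+\p'\Ok
$$
for some $k$. The induction hypothesis applied to $\p'$ provides $f_{d+1},\ldots,f_{n-1}$ and $b'\in\Ok'\setminus\p'$, after a linear change of $z_1,\ldots,z_{n-1}$ only. We can then take $b=a^kb'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

By Baer's criterion, \cite{Ba}, a module is injective if each homomorphism into it from an ideal extends to the whole ring. We start with prime ideals, for which we solve the extension problem up to a factor.

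\begin{lma}\label{prime}
Let $\p\subset\Ok$ be a prime ideal and let $\psi\colon\p\to\PM_x$ be $\Ok$-linear. Then there are $c\in\Ok\setminus\p$ and $\nu\in\PM_x$ such that $c\,\psi(h)=h\nu$ for all $h\in\p$.
\end{lma}

\begin{proof}
Take $f_{d+1},\ldots,f_n$ and $b$ as in Lemma~\ref{param}. For $j=d,\ldots,n$ we construct homomorphisms $\psi_j\colon\p\to\PM_x$ of the form
$$
\psi_j(h)=c_j\psi(h)-h\nu_j,\qquad c_j\in\Ok\setminus\p,\quad \nu_j\in\PM_x,
$$
such that $\psi_j(f_i)=0$ for $d<i\le j$. Let $\psi_d=\psi$. Given $\psi_{j-1}$, put $\mu=\psi_{j-1}(f_j)$. If $d<i<j$, then $f_i$ does not depend on $z_j$, and $f_i\mu=f_j\psi_{j-1}(f_i)=0$. By Lemma~\ref{key} there are therefore $k\ge0$ and $\nu'\in\PM_x$ such that
$$
f_j\nu'=u^k\mu,\qquad f_i\nu'=0,\quad d<i<j,
$$
where $u=\partial_jf_j\notin\p$. Then $\psi_j(h):=u^k\psi_{j-1}(h)-h\nu'$ has the required properties.

Since $\psi_n$ vanishes on $(f_{d+1},\ldots,f_n)$, we have $b\,\psi_n(h)=\psi_n(bh)=0$ for all $h\in\p$. The lemma thus holds with $c=bc_n$ and $\nu=b\nu_n$.
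\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I\subset\Ok$ be an ideal and let $\phi\colon I\to\PM_x$ be $\Ok$-linear. Since $\Ok$ is Noetherian, we may assume that $\phi$ has no extension to a strictly larger ideal, and we must prove that $I=\Ok$.

If not, $\Ok/I$ has an associated prime; that is, there is an $a\in\Ok$ such that $\p=\{h\in\Ok;\ ha\in I\}$ is a prime ideal. Lemma~\ref{prime}, applied to $\psi(h)=\phi(ha)$, gives $c\notin\p$ and $\nu\in\PM_x$ such that
\begin{equation}\label{compat}
\phi(hca)=h\nu,\qquad h\in\p.
\end{equation}
Since $\p$ is prime, $hca\in I$ only if $h\in\p$. In view of \eqref{compat},
$$
g+hca\mapsto\phi(g)+h\nu,\qquad g\in I,\quad h\in\Ok,
$$
is therefore a well-defined extension of $\phi$ to $I+(ca)$. This is a contradiction, because $ca\notin I$. Thus $\PM_x$ is injective, and hence so are its direct summands $\PM_x^{\ell,k}$.
\end{proof}

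\begin{remark}
The proof applies to each $\Ok$-module of germs of currents for which Propositions~\ref{deriv} and~\ref{mult} hold, for instance the pseudomeromorphic currents with support on a given subvariety. Neither property suffices alone when $n\ge1$. Indeed, $\Ok$ itself has the first one and the module spanned by the point mass at $x$ has the second one, and these modules are not injective.
\end{remark}

\section{Regularity of pseudomeromorphic currents}\label{regsec}

We end with the other main result of \cite{AWreg}, which has not been used above. In the terminology of that paper, $V\subset X$ is a \emph{compact quasianalytic set of dimension at most $d$} if $V=\sigma(K)$, where $\sigma\colon Y\to X$ is a holomorphic mapping from a possibly disconnected manifold, $K\subset Y$ is compact, and $\sigma$ has rank at most $d$ on $K$. A finite union of such sets is again one.

\begin{thm}[Andersson--Wulcan]\label{reg}
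A pseudomeromorphic current $\mu$ with compact support in $X$ is smooth outside a compact quasianalytic set of dimension at most $n-1$.
\end{thm}

The exceptional set below is the one in \cite[Section~3]{AWreg}. We merely replace the local computation there by the standard rules for wave front sets, \cite[Section~8.2]{Ho}. Let $\WF_0$ denote the wave front set together with the zero section. Smooth factors do not enlarge it, and $\WF_0(T\otimes T')\subset\WF_0(T)\times\WF_0(T')$. Moreover, if $T$ has compact support and $\ff_*T$ is not smooth near $x$, then there are a real covector $\eta\neq0$ at $x$ and a point $t\in\supp T\cap\ff^{-1}(x)$ such that $(t,\ff^*\eta)\in\WF_0(T)$.

\begin{proof}
By a partition of unity we may assume that $\mu=\ff_*\tau$ with $\tau$ as in \eqref{elem}. For $J\subset\{1,\ldots,N\}$ let $E_J=\{t\in\U';\ t_j=0 \text{ for } j\in J\}$, and let $C_J\subset E_J$ be the analytic set where $\ff|_{E_J}$ has rank less than $n$.

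Suppose that $\mu$ is not smooth near $x$. Take $t$ and $\eta$ as above, and let $J=\{j;\ t_j=0\}$. The one-variable factors of $\tau$ are smooth outside the origin, so each covector in $\WF_0(\tau)$ at $t$, in particular $\ff^*\eta$, vanishes on the tangent space of $E_J$. Hence $t\in C_J$. Thus $\mu$ is smooth outside the union of the sets $\ff(C_J\cap\supp\tau)$. If $\pi\colon Y\to C_J$ is a resolution of singularities, then $\ff\circ\pi$ has rank less than $n$ by the chain rule, and $\pi^{-1}(\supp\tau)$ is compact. So each of these sets is compact quasianalytic of dimension at most $n-1$.
\end{proof}

\end{document}
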